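\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\s{\mathbb{S}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cone{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]
\newtheorem*{teora}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Stable special Lagrangian cones]{The Harvey--Lawson cone and its analogues\\ as stable special Lagrangian cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C38; Secondary 53C42, 58J50}
\keywords{Special Lagrangian cones, stability index, minimal Legendrian submanifolds, Clifford torus.}

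\begin{abstract}
We classify the stable homogeneous special Lagrangian cones in all dimensions: there are exactly five. In $\C^3$, with no assumption on the genus of the link, we prove that the Harvey--Lawson cone is the only stable special Lagrangian cone whose tensor of inertia is isotropic.
\end{abstract}

\maketitle

\section{Introduction}

An oriented $m$-dimensional cone $\cone\subset\C^m$, $m\geq3$, is called {\em special Lagrangian} if $dz_1\wedge\dots\wedge dz_m$ restricts to a constant unimodular multiple of its volume form. Our cones are closed, smooth away from the origin and different from a plane, and they have connected link $M=\cone\cap\s^{2m-1}$. The inclusion $\phi:M\rightarrow\s^{2m-1}$ is then minimal and Legendrian.

The Laplacian of $M$ has three obvious families of eigenfunctions: the constants, the real linear functions and the traceless Hermitian quadratic forms. Their eigenvalues are $0$, $m-1$ and $2m$. Following Joyce \cite{Jo04}, the cone is {\em stable} if these functions span all the eigenspaces with eigenvalue $\lambda\leq2m$. It is {\em Legendrian stable} \cite{Ha04} if they span those with $\lambda<2m$, which is a weaker condition. Joyce proved that compact special Lagrangian submanifolds whose singularities are modelled on stable cones have smooth moduli spaces. It is therefore important to know which cones are stable, and this is an open problem even in $\C^3$.

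The examples that we know of are the following.

\begin{example}\label{ex1}
The Harvey--Lawson cone $\cone_3\subset\C^3$ \cite{HL82}, whose link is the flat torus
\[
\{z\in\s^5:\ |z_1|=|z_2|=|z_3|,\ z_1z_2z_3>0\},
\]
is stable \cite{Jo04,Ha04}.
\end{example}

\begin{example}\label{ex2}
The cones $\cone_6$, $\cone_9$, $\cone_{15}$, $\cone_{27}$ over the standard minimal Legendrian orbits
\[
SU(3)/SO(3),\qquad SU(3),\qquad SU(6)/Sp(3),\qquad E_6/F_4
\]
are stable, by a theorem of Ohnita \cite{Oh07}. They lie respectively in the symmetric $3\times3$ matrices, all $3\times3$ matrices, the skew $6\times6$ matrices and the complexified exceptional Jordan algebra. The subscript is the complex dimension of this space.
\end{example}

Ohnita also showed that the higher members of the three classical series are not Legendrian stable. His method is to compute the spectrum of each orbit, and so it does not reach homogeneous cones in general. In $\C^3$ the known uniqueness result concerns genus one.

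\begin{teora}[Haskins \cite{Ha04}]
A Legendrian stable special Lagrangian cone in $\C^3$ whose link is a torus is congruent to $\cone_3$.
\end{teora}

Links of higher genus exist in abundance \cite{HK07}. The torus of Example \ref{ex1} has been characterized in other ways: by its full Morse index, which also counts non-Legendrian variations \cite{Ur03}, and recently by the embeddedness \cite{LMY26} and by the area \cite{WXZ26} of its projection to $\C P^2$. As far as we know, none of these works decides whether a cone of higher genus can be stable.

In their study of Lagrangian self-shrinkers, Castro and Lerma \cite{CL12} integrate the Laplacian of $|\phi|^2$. This fixes the mean value of a geometric quantity, and a one-sided hypothesis on it becomes an equality. Our argument has a similar shape and uses the whole tensor $\phi\otimes\phi$, with stability as the one-sided hypothesis. The use of $\phi\otimes\phi$ as a test function on minimal submanifolds of spheres goes back to Ros \cite{Ro84}. We are led to the {\em quadratic} and {\em cubic moments}
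\begin{equation}\label{moments}
S=\int_M\phi\otimes\phi\,d\mu,\qquad T=\int_M\phi\otimes\phi\otimes\phi\,d\mu .
\end{equation}
Here tensor products are taken over $\C$, and $d\mu$ is the Riemannian measure normalized to have total mass one. Both moments are fixed by every unitary symmetry of the cone. Our first result is a general obstruction.

\begin{theorem}\label{ThT}
A Legendrian stable special Lagrangian cone in $\C^m$ has $T\neq0$. In particular its unitary symmetries fix a nonzero cubic form, and the cone is not invariant under $z\mapsto-z$.
\end{theorem}

A cone is {\em homogeneous} if a subgroup of $U(m)$ acts transitively on its link. For these cones we solve the problem completely, without needing a list of them.

\begin{theorem}\label{ThHom}
For a homogeneous special Lagrangian cone $\cone\subset\C^m$, $m\geq3$, the following are equivalent:
\begin{enumerate}
\item $\cone$ is stable;
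\item $\cone$ is Legendrian stable;
\item $m\in\{3,6,9,15,27\}$ and $\cone$ is congruent to $\cone_m$.
\end{enumerate}
\end{theorem}

In $\C^3$ we can do without homogeneity. The condition $S=0$ says that the link has {\em isotropic tensor of inertia}, that is, $\int_M\langle\phi,v\rangle^2d\mu$ is the same for all unit vectors $v\in\R^{2m}$; see (\ref{herm}) below. Hypotheses of a similar kind appear in Perdomo's work \cite{Pe01} on minimal hypersurfaces of low index.

\begin{theorem}\label{Th3}
Let $\cone\subset\C^3$ be a Legendrian stable special Lagrangian cone whose link has arbitrary genus. If $S=0$, then $\cone$ is congruent to the Harvey--Lawson cone $\cone_3$.
\end{theorem}

\begin{corollary}\label{Cor}
Let $\cone\subset\C^3$ be a Legendrian stable special Lagrangian cone. Suppose that its group of unitary symmetries fixes no nonzero complex quadratic form. Then $\cone$ is congruent to $\cone_3$. The same conclusion holds if $\cone$ is invariant under one scalar different from $1$, or under one element of $SU(3)$ that has neither $1$ nor $-1$ as an eigenvalue.
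\end{corollary}

We have not been able to remove the hypothesis $S=0$ from Theorem \ref{Th3}, so the unrestricted problem in $\C^3$ remains open. By the results above, any further example must have a link of genus at least two, with $S\neq0$ and $T\neq0$. We conjecture that {\em there is no such example}.

\section{Preliminaries}

Put $n=m-1$. We write $(v,w)=\sum v_j\bar w_j$ for the Hermitian product of vectors or tensors, and $\langle\,,\rangle$ for its real part. All integrals are taken over $M$ with respect to $d\mu$.

Let $e_1,\dots,e_n$ be a local oriented orthonormal frame of $M$, and let $e_0=\phi$. Then $U=(e_0,\dots,e_n)$ is a unitary matrix with constant determinant. After multiplying the cone by a unimodular scalar, we may assume that
\begin{equation}\label{det}
\det U=1 .
\end{equation}
The second fundamental form of $M$ in the sphere is $\sigma(u,v)=i\,h_{uv}$, where $h_{uv}$ is tangent to $M$. The trilinear form $h(u,v,w)=\langle h_{uv},w\rangle$ is symmetric and traceless.

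From $\triangle\phi=-n\phi$ and $\sum_{j=0}^ne_j\otimes\bar e_j=I$ we get $\triangle(\phi\otimes\bar\phi)=2I-2m\,\phi\otimes\bar\phi$. Eigenfunctions with different eigenvalues are orthogonal, and therefore
\begin{equation}\label{herm}
\int\phi=0,\qquad\int\phi\otimes\bar\phi=\frac Im,\qquad\int\phi\otimes\phi\otimes\bar\phi=0 .
\end{equation}

Consider the symmetric tensors
\[
Q=\phi\otimes\phi,\qquad R=\sum_{j=0}^ne_j\otimes e_j=UU^t .
\]
The matrix $R$ is unitary and satisfies $R\bar\phi=\phi$. It determines the tangent plane of the cone, which is the fixed set of $v\mapsto R\bar v$. The tensor version of the formula for $\triangle|\phi|^2$ used in \cite{CL12} is
\begin{equation}\label{LapQ}
\triangle Q+2mQ=2R .
\end{equation}
We also have $|Q|^2=1$, $|\nabla Q|^2=2n$ and $|R|^2=m$. Integrating (\ref{LapQ}) gives $mS=\int R$. Since the cone is not a plane, $R$ is not constant, and so
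\begin{equation}\label{boundS}
|S|^2<\frac1m .
\end{equation}

Legendrian stability will be used in the following form. For every real, complex or vector valued function $f$ on $M$,
\begin{equation}\label{stab}
\int f=0,\quad\int f\otimes\phi=\int f\otimes\bar\phi=0\quad\Longrightarrow\quad\int|\nabla f|^2\geq2m\int|f|^2 .
\end{equation}
It also implies that the first positive eigenvalue of $M$ is $n$.

Now let $P$ be a symmetric complex trilinear form on $\C^m$. We associate to it the function and the symmetric matrix
\[
p=P(\phi,\phi,\phi),\qquad B_{jk}=P(\phi,e_j,e_k),\quad0\leq j,k\leq n .
\]
Differentiation gives
\begin{equation}\label{derp}
B_{00}=p,\qquad B_{0j}=\frac13\,e_j(p)\ \ (j\geq1),\qquad\sum_{j=1}^nB_{jj}=\frac n2\,p+\frac16\,\triangle p .
\end{equation}
Since $|B|=|P(\phi,\cdot,\cdot)|$, formula (\ref{herm}) shows that
\begin{equation}\label{normB}
\int|B|^2=\frac{|P|^2}m .
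\end{equation}

If $T\neq0$, we may take $P=\bar T/|T|$, for which $\int p=|T|$. We have $|B|^2\geq|p|^2+\frac1n|\sum_{j\geq1}B_{jj}|^2$. Hence (\ref{derp}), (\ref{normB}) and the Cauchy--Schwarz inequality give $\frac1m\geq(1+\frac n4)|T|^2$, that is,
\begin{equation}\label{boundT}
|T|^2\leq\frac4{m(m+3)} .
\end{equation}

\section{Cubic forms}

This section contains two facts about cubic forms. The first one recognizes the five examples. The second one is an algebraic inequality in three variables.

\subsection{Links on which a cubic form is constant}

The link of each of $\cone_3$, $\cone_6$, $\cone_9$, $\cone_{15}$, $\cone_{27}$ lies in a nonzero level set of a cubic form. These forms are $z_1z_2z_3$, the determinant (in two cases), the Pfaffian and the determinant of the exceptional Jordan algebra.

To prove the converse we use a theorem of Cartan \cite{Ca39}, see also \cite{Tk10}: {\em a real cubic form $F$ on $\R^n$, $n\geq2$, with $|\nabla F|^2=9|u|^4$ and $\triangle F=0$ exists only for $n=2,5,8,14,26$, and in each of these dimensions it is unique up to an orthogonal transformation.}

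\begin{proposition}\label{five}
If a complex cubic form is a nonzero constant on the link of a special Lagrangian cone $\cone\subset\C^m$, then $m\in\{3,6,9,15,27\}$ and $\cone$ is congruent to $\cone_m$.
\end{proposition}

\begin{proof}
Scale $P$ so that $p\equiv1$. By (\ref{derp}), $P(\phi,\phi,e_j)=0$ for $j\geq1$. Complex linearity then gives the first of the identities
\begin{equation}\label{c1}
P(\phi,\phi,w)=(w,\phi),\qquad2P(\phi,u,w)=(w,u),\qquad w\in\C^m,\ u\in TM .
\end{equation}
The second one is the derivative of the first. We differentiate again along $v\in TM$, using $D_vu=\nabla_vu+ih_{uv}-\langle u,v\rangle\phi$, and then take $w$ tangent. The result is $2P(u,v,w)+ih(u,v,w)=-ih(u,v,w)$, so that
\begin{equation}\label{c2}
P(u,v,w)=-i\,h(u,v,w),\qquad u,v,w\in TM .
\end{equation}

Let $u$ be the unit velocity of a geodesic of $M$. Differentiating $P(u,u,u)=-ih(u,u,u)$ along the geodesic and using (\ref{c1}) and (\ref{c2}), we find
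\[
3|h_{uu}|^2-\tfrac32=-i(\nabla_uh)(u,u,u).
\]
The left side is real and the right side is imaginary. Hence $|h_{uu}|^2=\frac12$ for all unit vectors $u$. Thus $F(u)=\sqrt2\,h(u,u,u)$ satisfies the hypotheses of Cartan's theorem on each tangent space, and $m\in\{3,6,9,15,27\}$.

Fix a point of $M$. By (\ref{c1}) and (\ref{c2}), the coefficients of $P$ in the unitary basis $e_0,\dots,e_n$ are determined by $F$. The same argument applies to $\cone_m$. By the uniqueness of $F$, after a unitary transformation we may assume that the two links have a common point and the same form $P$.

By (\ref{c1}), both links lie in
\[
\mathcal Z=\{z\in\C^m:\ P(z,z,\cdot)=(\cdot,z)\}.
\]
We linearize this equation at a point of either link. For $c\in\C$ and tangent vectors $u,v$, the linearization sends $c\phi+u+iv$ to $(2c-\bar c)(\cdot,\phi)+2i(\cdot,v)$. Its kernel is exactly the tangent space of the link. By the implicit function theorem, $\mathcal Z$ is contained near that point in an $n$-dimensional submanifold. So each link is open in $\mathcal Z$. Both links are compact and connected, and they meet, so they coincide.
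\end{proof}

\subsection{Ternary cubics}\label{ternary}

Let $\mathcal S$ be the six-dimensional Hermitian space of complex symmetric $3\times3$ matrices. We identify Hermitian forms on $\mathcal S$ with self-adjoint operators. We write $\langle K,L\rangle=\tr(KL)$, and $\|\cdot\|$ for the Hilbert--Schmidt norm. In this subsection all indices run from $1$ to $3$, and $\sum$ means summation over repeated indices.

A Hermitian $3\times3$ matrix $N$ defines the form
\[
\widehat N(q,r)=\sum N_{ik}\,q_{ij}\,\bar r_{kj},\qquad q,r\in\mathcal S .
\]
If $N$ has eigenvalues $n_i$, then $\widehat N$ has eigenvalues $(n_i+n_j)/2$, $i\leq j$. In particular $\widehat I=I$. If $\tr N=0$, then $\tr\widehat N=0$ and $\|\widehat N\|^2=\frac54\tr N^2$.

Let $P$ be a symmetric trilinear form on $\C^3$ with $|P|=1$, and let $P_k=(P_{ijk})_{i,j}\in\mathcal S$ be its slices. Define
\[
\Theta_{ik}=\sum P_{iac}\bar P_{kac},\qquad W(q,r)=\sum(q,\bar P_k)\,\overline{(r,\bar P_k)} .
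\]
Then $\tr\Theta=1$, and $W\geq0$ has the same nonzero eigenvalues as $\Theta$. Moreover
\begin{equation}\label{W}
\langle K,W\rangle=\sum K(\bar P_k,\bar P_k),\qquad\langle\widehat N,W\rangle=\tr(N\Theta).
\end{equation}

Let $\epsilon$ be the alternating symbol, and set
\[
\mathcal A_{ij,kl}=\frac12\sum\epsilon_{kab}\epsilon_{lcd}P_{iac}P_{jbd},\qquad\mathcal A(q,r)=\sum\mathcal A_{ij,kl}\,q_{ij}\,\bar r_{kl}.
\]
The coefficients are symmetric in $i,j$ and in $k,l$. If $\adj$ denotes the adjugate matrix, then
\begin{equation}\label{adj}
\mathcal A(z\otimes z,r)=\big(\adj P(z,\cdot,\cdot),\,r\big),\qquad z\in\C^3 .
\end{equation}
Let $A$ be the Hermitian part of $\mathcal A$. The symmetry of $P$ gives $\sum\mathcal A_{ij,kj}=0$, so $A$ is orthogonal to every $\widehat N$. Finally, put
\[
D=A+\frac14\big(I-\widehat\Theta\big),\qquad\delta=\frac13-\langle D,W\rangle .
\]

For the unit multiple of $z_1z_2z_3$ one finds $D=W$ and $\delta=0$. In general $D$ need not be nonnegative, but $\delta$ controls its negative part.

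\begin{lemma}\label{alg}
We have $\delta\geq0$. If $\Theta\geq\frac14I$, then $D\geq-3\delta I$.
\end{lemma}

\begin{proof}
{\em Step 1: a sum of squares.} For $q\in\mathcal S$ consider the tensors
\[
X_{jac}=\sum q_{ij}P_{iac},\qquad Y_{jac}=\sum\epsilon_{kab}\epsilon_{lcd}\,q_{kl}\,\bar P_{jbd},
\]
which are symmetric in $a,c$. They satisfy $(X,Y)=2\mathcal A(q,q)$ and $|X|^2=\widehat\Theta(q,q)$. We claim that
\begin{equation}\label{normY}
|Y|^2=|q|^2-2\widehat\Theta(q,q)+W(q,q).
\end{equation}
Both sides are unitarily invariant, so by Takagi's factorization we may take $q$ real and diagonal, with entries $q_1,q_2,q_3$. Fix $j$ and write $E=\bar P_j$. The entries of $(Y_{jac})_{a,c}$ are $Y_{j11}=q_2E_{33}+q_3E_{22}$, $Y_{j12}=-q_3E_{12}$ and their permutations. The squared norm of this matrix is
\[
|q|^2|E|^2-2\sum_{k,l}q_k^2|E_{kl}|^2+\Big|\sum_kq_kE_{kk}\Big|^2 .
\]
Summing over $j$ proves (\ref{normY}).

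The trace $\sum Y_{jjc}$ vanishes, while $v_c=\sum X_{jjc}$ satisfies $|v|^2=W(q,q)$. Let
\[
X^\circ_{jac}=X_{jac}-\tfrac14(I_{ja}v_c+I_{jc}v_a)
\]
be the traceless part of $X$. Then $(X^\circ,Y)=(X,Y)$ and $|X^\circ|^2=\widehat\Theta(q,q)-\frac12W(q,q)$. Together with (\ref{normY}), this gives
\[
2|X^\circ|^2+|Y|^2=|q|^2,\qquad\tfrac14|X^\circ+Y|^2=D(q,q)+\tfrac18W(q,q).
\]
Since $|X^\circ+Y|^2\leq\frac32(2|X^\circ|^2+|Y|^2)$, the operator $L=D+\frac18W$ satisfies
\begin{equation}\label{L}
0\leq L\leq\tfrac38I .
\end{equation}

{\em Step 2: the distance from $D$ to $W$.} Let $\Theta_0=\Theta-\frac13I$ and $\nu=\tr\Theta_0^2$. For $q=\bar P_i$ we have $\overline{Y_{jac}}=2\mathcal A_{ij,ac}$. Summing (\ref{normY}) over these three matrices and using (\ref{W}), we obtain
\[
\|A\|^2\leq\|\mathcal A\|^2=\frac14\big(1-\tr\Theta^2\big)=\frac16-\frac\nu4 .
\]
Also $\|W\|^2=\frac13+\nu$, $\langle I,W\rangle=1$ and $\langle\widehat\Theta_0,W\rangle=\nu$. Hence $W_0=W-\frac16I-\frac45\widehat\Theta_0$ has $\|W_0\|^2=\frac16+\frac\nu5$, and
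\[
\langle A,W\rangle=\langle A,W_0\rangle\leq\frac12\big(\|A\|^2+\|W_0\|^2\big)\leq\frac16 .
\]
The decomposition $D=A+\frac16I-\frac14\widehat\Theta_0$ is orthogonal. It follows that
\[
\delta=\frac16-\langle A,W\rangle+\frac\nu4\geq\frac\nu4\geq0,\qquad\|D\|^2\leq\frac13-\frac\nu4+\frac{5\nu}{64}\leq\frac13 .
\]
Therefore
\begin{equation}\label{dist}
\|D-W\|^2\leq\frac13+\Big(\frac13+\nu\Big)-2\Big(\frac13-\delta\Big)=2\delta+\nu\leq6\delta .
\end{equation}

{\em Step 3: conclusion.} Assume that $\Theta\geq\frac14I$. Let $|q|=1$ and $\eta=\|D-W\|$. The nonzero eigenvalues of $W$ are at least $\frac14$, so $W(q,q)\leq4|Wq|^2$. From $L=\frac98W+(D-W)$ we get $\frac98|Wq|\leq|Lq|+\eta$. By (\ref{L}), $\frac83|Lq|^2\leq L(q,q)$. Combining these three inequalities,
\[
\frac18W(q,q)\leq\frac{32}{81}\big(|Lq|+\eta\big)^2\leq\frac{32}{81}\Big(\frac{27}4|Lq|^2+\frac{27}{23}\eta^2\Big)\leq L(q,q)+\frac12\eta^2 .
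\]
So $D(q,q)\geq-\frac12\eta^2$, and (\ref{dist}) completes the proof.
\end{proof}

\section{Proof of the results}

{\em Proof of Theorem \ref{ThT}.}

Suppose that $T=0$. By (\ref{herm}), the function $f=Q-S$ satisfies the orthogonality conditions of (\ref{stab}). But (\ref{boundS}) gives
\[
\int|\nabla f|^2=2(m-1)<2m\big(1-|S|^2\big)=2m\int|f|^2,
\]
which contradicts Legendrian stability. Hence $T\neq0$. The cubic form $\bar T$ is fixed by all unitary symmetries of the cone, and $z\mapsto-z$ fixes no nonzero cubic form. \qed

\vspace{0.2cm}

{\em Proof of Theorem \ref{ThHom}.}

It is clear that (1) implies (2), and (3) implies (1) by the results quoted in Examples \ref{ex1} and \ref{ex2}. Assume (2). The function $\bar T(\phi,\phi,\phi)$ is invariant under a transitive group, so it is constant on $M$. Its mean value is $|T|^2$, which is nonzero by Theorem \ref{ThT}. Proposition \ref{five} now gives (3). \qed

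\vspace{0.2cm}

{\em Proof of Theorem \ref{Th3}.}

Here $m=3$ and $n=2$. Put $t=|T|^2$. By Theorem \ref{ThT} and (\ref{boundT}),
\[
0<t\leq\tfrac29 .
\]
We take $P=\bar T/|T|$ and use the notation of Section \ref{ternary}. We shall estimate $\int D(Q,R)$ from below by the special Lagrangian condition, and from above by stability.

{\em Step 1: the lower bound.} For a Hermitian matrix $N$, the relation $R\bar\phi=\phi$ gives $\widehat N(Q,R)=\sum N_{ik}\phi_i\bar\phi_k$. By (\ref{herm}),
\begin{equation}\label{NQR}
\int\widehat N(Q,R)=\frac13\tr N .
\end{equation}
By (\ref{LapQ}) and Green's formula, $\int\mathcal A(Q,R)=\int\mathcal A(R,Q)$. Hence $\int A(Q,R)=\Re\int\mathcal A(Q,R)$.

We have $B=U^tP(\phi,\cdot,\cdot)U$, and $\adj U=\bar U^t$ by (\ref{det}). Therefore (\ref{adj}) yields
\[
\mathcal A(Q,R)=\tr\adj B=\frac12\big((\tr B)^2-\tr B^2\big).
\]
By (\ref{NQR}) and (\ref{normB}), $\frac14\int(I-\widehat\Theta)(Q,R)=\frac16=\frac12\int|B|^2$. Writing $B=B'+iB''$ with $B'$ and $B''$ real, we arrive at
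\begin{equation}\label{main}
\int D(Q,R)=\frac12\int(\tr B')^2+\int\Big(|B''|^2-\frac12(\tr B'')^2\Big).
\end{equation}

By (\ref{derp}), $\int\tr B=2\int p=2\sqrt t$. So the first term on the right of (\ref{main}) is at least $2t$.

For the second term, let $f=\Im p$, which has mean value zero. Let $\beta$ be the traceless part of the block $(B''_{jk})_{j,k\geq1}$. By (\ref{derp}), the trace of this block is $\tau=f+\frac16\triangle f$, and
\[
|B''|^2-\frac12(\tr B'')^2=|\beta|^2+\frac29|\nabla f|^2+\frac12f^2-f\tau .
\]
We integrate by parts and use that the first positive eigenvalue is $2$:
\[
\int\Big(|B''|^2-\frac12(\tr B'')^2\Big)=\int\Big(|\beta|^2+\frac7{18}|\nabla f|^2-\frac12f^2\Big)\geq\int\Big(|\beta|^2+\frac5{18}f^2\Big).
\]
Consequently
\begin{equation}\label{lower}
\int D(Q,R)\geq2t+\int\Big(|\beta|^2+\frac5{18}f^2\Big).
\end{equation}

{\em Step 2: the upper bound.} This is where we use $S=0$. Under this hypothesis and (\ref{herm}), the functions $1,\phi_k,\bar\phi_k$ are mutually orthogonal, and $Q$ is orthogonal to $1$ and to each $\phi_k$. The orthogonal projection of $Q$ onto the span of all these functions is thus
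\[
Q_1=3\sqrt t\,\sum_k\bar P_k\,\bar\phi_k .
\]
Let $Q'=Q-Q_1$. For a Hermitian form $K$ on $\mathcal S$, define
\[
Z(K)=-\frac12\int K(Q',\triangle Q'+6Q').
\]
Applying (\ref{stab}) to the components of $Q'$ in a basis that diagonalizes $K$, we see that
\begin{equation}\label{pos}
K\geq0\quad\Longrightarrow\quad Z(K)\geq0 .
\end{equation}
Since $\triangle Q_1+6Q_1=4Q_1$, formulas (\ref{LapQ}), (\ref{herm}) and (\ref{W}) give
\begin{equation}\label{Z}
Z(K)=2\int K(Q_1,Q_1)-\int K(Q,R)=6t\,\langle K,W\rangle-\int K(Q,R).
\end{equation}

First take $K=\widehat N$. By (\ref{W}) and (\ref{NQR}),
\[
Z(\widehat N)=6t\tr(N\Theta)-\tfrac13\tr N,\qquad\text{and in particular}\quad Z(I)=6t-1 .
\]
By (\ref{pos}), $Z(\widehat N)\geq0$ whenever $N\geq0$. Hence $\Theta\geq\frac1{18t}I\geq\frac14I$, and Lemma \ref{alg} shows that $D+3\delta I\geq0$. Now (\ref{pos}) and (\ref{Z}) give
\[
0\leq Z(D+3\delta I)=6t\Big(\frac13-\delta\Big)-\int D(Q,R)+3\delta(6t-1).
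\]
As $\delta\geq0$ and $t\leq\frac29<\frac14$, we conclude that
\begin{equation}\label{upper}
\int D(Q,R)\leq2t-3\delta(1-4t)\leq2t .
\end{equation}

{\em Step 3: equality.} Comparing (\ref{lower}) with (\ref{upper}), we get $f\equiv0$ and $\beta\equiv0$. By (\ref{derp}), the matrix $B$ is then real everywhere.

Take a frame that is parallel at a given point. At that point, for $j,k\geq1$,
\[
e_k(B_{0j})=2B_{jk}-\langle e_j,e_k\rangle\,p+i\sum_{l=1}^2h(e_j,e_k,e_l)\,B_{0l}.
\]
The imaginary part of this identity says that $h(\cdot,\cdot,\nabla p)=0$. In dimension two, a traceless symmetric trilinear form that is annihilated by a nonzero vector must vanish. So $h=0$ wherever $\nabla p\neq0$.

Minimal surfaces are real analytic and $M$ is not totally geodesic, so $h$ cannot vanish on a nonempty open set. Hence $p$ is constant, equal to $\sqrt t\neq0$. By Proposition \ref{five}, the cone is congruent to $\cone_3$. \qed

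\vspace{0.2cm}

{\em Proof of Corollary \ref{Cor}.}

The quadratic form $\bar S$ is fixed by every unitary symmetry of the cone. So the first assertion follows from Theorem \ref{Th3}.

The scalar $-1$ is excluded by Theorem \ref{ThT}, and a scalar different from $\pm1$ fixes no nonzero quadratic form. Finally, let $g\in SU(3)$ have eigenvalues $\lambda_1,\lambda_2,\lambda_3$. Its eigenvalues on symmetric $2$-tensors are $\lambda_j^2$ and $\lambda_j\lambda_k=\bar\lambda_l$, where $\{j,k,l\}=\{1,2,3\}$. None of them equals $1$ if no $\lambda_j$ equals $\pm1$. \qed

\end{document}
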